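\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{R_{\mathsf{E}}}
\newcommand{\Rcac}{R_{\mathsf{CAC}}}
\newcommand{\Recc}{R_{\mathsf{ECC}}}
\newcommand{\de}{d_{\mathsf{E}}}
\newcommand{\decc}{d_{\mathsf{ECC}}}
\newcommand{\xcac}{x_{\mathsf{CAC}}}
\newcommand{\ycac}{y_{\mathsf{CAC}}}
\newcommand{\xecc}{x_{\mathsf{ECC}}}
\newcommand{\yecc}{y_{\mathsf{ECC}}}
\newcommand{\xp}{x_{\mathsf{P}}}
\newcommand{\yp}{y_{\mathsf{P}}}

\begin{document}

\title{A Simple Proof of Density Evolution for Joint\\
Crosstalk-Avoidance and Error-Correction Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallel bus needs protection against both crosstalk and noise. Niesen and
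Kudekar obtain both by placing the parities of an error-correction code on wires
that the crosstalk constraints leave free. Their main theorem gives the
density-evolution equations of the joint erasure decoder. The crosstalk
constraints are nonlinear, and the original proof handles them by a case
analysis over constraint lengths, wire positions, and local bit patterns.

We give a proof without cases. Once each wire is described by whether it
toggles, a crosstalk message is erased exactly when the messages from all
toggling neighbors are erased. Its erasure probability is therefore the
generating function of the number of toggling neighbors, and one count gives
every coefficient in the theorem. The same description yields the minimum
distance of the scheme in a few lines.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Motivation and Related Work}

Adjacent wires of an on-chip bus are capacitively coupled, and switching them in
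opposite directions costs time and energy. A crosstalk-avoidance code (CAC)
forbids such transitions. Victor and Keutzer~\cite{VK01} showed that the
permitted transitions are counted by products of Fibonacci numbers. If the bus
is also noisy, an error-correction code (ECC) is needed, and its parities must
respect the crosstalk constraints as well. One solution is to spend extra wires
on protecting them~\cite{SS07}.

Niesen and Kudekar~\cite{NK16} instead embed the parities in wires on which the
past bus state imposes no constraint. They determine the rate and minimum
distance of this scheme. Their main result~\cite[Theorem~4]{NK16} is a system of
six density-evolution equations for joint iterative decoding over an erasure
channel, with an irregular repeat-accumulate (IRA) code as the ECC.

Five of these equations have the form familiar from IRA
codes~\cite{JKM00,RU08}. The difficulty lies in the sixth, which describes the
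CAC checks. Whether such a check can recover a bit depends on the transmitted
word, so one cannot assume that the all-zero word was sent. The proof
in~\cite{NK16}, the only one we know of, works with the transmitted bit values.
It treats checks of degree one, two, three, and more than three in turn,
separates end positions from interior ones, and counts three different local
patterns at an interior position. Symmetry arguments cover the other polarity of
the past state.

\subsection{Summary of Contributions}

We prove the same theorem, for the same ensemble and decoder, from a single
observation: \emph{a CAC check recovers a wire exactly when it hears from a
neighbor that toggles.} If a wire has $K$ toggling neighbors and incoming
messages are erased with probability $x$, then the check's message to that wire
is erased with probability
\begin{equation*}
    \E\bigl[x^K\bigr].
\end{equation*}
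The two families of coefficients in~\cite[Theorem~4]{NK16} are just $\Pp(K=1)$
and $\Pp(K=2)$. Both are read off by cutting the toggle pattern at the wire, in
the same way for every degree, position, and polarity.

The observation also explains why the incoming erasures may be treated as
independent although the bits under a CAC check are not, a point left implicit
in~\cite{NK16}. In addition, toggle coordinates replace the run-by-run
construction behind the minimum-distance theorem~\cite[Theorem~3]{NK16} by a
split into odd and even wires.

The tools we use are known. Describing a bus word by its transitions is standard
in low-power coding~\cite{SB97}, and it has been used to combine crosstalk
avoidance with error correction~\cite{CCLZZ15}. The run decomposition and the
Fibonacci count come from~\cite{VK01}. Viewing erasure decoding as the
evaluation of an And-Or tree is due to Luby, Mitzenmacher, and
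Shokrollahi~\cite{LMS98}, and the approximation of a sparse graph by a tree
follows~\cite{LMS98,RU01}. Density evolution without the all-zero assumption
appears in~\cite{WKP05} for asymmetric channels and in~\cite{AS14} for nonlinear
Sudoku constraints. Our contribution is to notice that, in toggle coordinates, a
CAC check is one more And gate.

\subsection{Organization}

Section~\ref{sec:background} introduces toggle coordinates, and
Section~\ref{sec:joint} describes the scheme of~\cite{NK16} in them.
Section~\ref{sec:analysis} treats rate and minimum distance, and
Section~\ref{sec:density} states the main theorem. The two theorems are proved
in Appendices~\ref{app:dmin} and~\ref{app:density}. Appendix~\ref{app:tree}
supplies the routine tree approximation, which is assumed in~\cite{NK16}. No
result of~\cite{NK16} is used in the proofs.

\section{Background on Crosstalk-Avoidance Codes}
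\label{sec:background}

Let $\bm{a},\bm{b}\in\{0,1\}^N$ be the past and next states of a bus with $N$
wires. The state $\bm{b}$ is \emph{valid} if no two adjacent wires switch in
opposite directions. Set
\begin{equation*}
    \bm{t} = \bm{a}\oplus\bm{b},
\end{equation*}
and say that wire $n$ \emph{toggles} if $t_n=1$. Wires $n$ and $n+1$ switch in
opposite directions exactly when $a_n\neq a_{n+1}$ and both toggle.

Cut the bus into \emph{runs}, the maximal intervals on which $\bm{a}$
alternates. Two adjacent wires in the same run are \emph{neighbors}. Call a
binary word \emph{sparse} if it has no two consecutive ones. Then $\bm{b}$ is
valid if and only if $\bm{t}$ is sparse on each run.

Let $F(0)=0$, $F(1)=1$, and $F(m+2)=F(m+1)+F(m)$. For every $m\geq0$,
\begin{equation}
    \label{eq:count}
    \text{$F(m)$ sparse words of length $m$ end in a one, and $F(m+1)$ do not.}
\end{equation}
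This holds for the empty word, and it follows by induction because a zero can be
appended to any sparse word and a one to exactly those not ending in a one. By
reversal, \eqref{eq:count} also holds with ``begin'' in place of ``end''. In
particular, a run of length $d$ has $F(d+2)$ valid toggle words. We write
$2^{N\Rcac(\bm{a})}$ for the total number of valid states.

\section{Embedded Joint CAC-ECC Coding Scheme}
\label{sec:joint}

\subsection{Encoder}

A wire that forms a run of length one is \emph{free}: its value has no bearing
on validity. The encoder of~\cite{NK16} uses a systematic linear ECC of rate
$\Recc$ and reserves $P=N(1-\Recc)$ free wires for the parities. The data select
a valid word on the set $\mathcal{I}$ of remaining wires, the \emph{information
wires}. The parities of this word are then written on the reserved wires.

\subsection{Decoder}
\label{sec:decoder}

Each wire is erased independently with probability $\varepsilon$. The receiver
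knows $\bm{a}$, so a message giving $b_n$ is equivalent to one giving $t_n$.
Messages are either bit values or the erasure symbol $?$, and all of them start
as $?$. Each outgoing message is computed from the \emph{other} inputs of its
node. A variable node sends its value if the channel or one of these inputs
provides it. An ECC check sends the sum of these inputs if none is erased.
Otherwise they send $?$.

Every pair of neighbors has a crosstalk check. When it hears ``toggle'' from one
wire, it tells the other ``no toggle''; otherwise it sends $?$. Since these
checks react only to ``toggle'' and emit only ``no toggle'', one of them never
triggers another. We may therefore merge the checks of each run into one
\emph{CAC check}, as in the analysis of~\cite{NK16}, with the rule
\begin{equation}
    \label{eq:rule}
    \text{send ``no toggle'' to $v$ if a neighbor of $v$ reports ``toggle'',
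    and send $?$ otherwise.}
\end{equation}
The merged check could not deduce more. Indeed, if no neighbor of $v$ reports a
toggle, then the toggles reported by the other wires form a sparse word both
with and without a further one at $v$.

One iteration sends messages
\begin{enumerate}
    \item from information nodes to CAC checks;
    \item from CAC checks to information nodes;
    \item from information nodes to ECC checks;
    \item back and forth between ECC checks and parity nodes, until they settle;
    \item from ECC checks to information nodes.
\end{enumerate}
All three node rules preserve correctness, so a message that is not erased
always carries the transmitted value.

\section{Rate and Minimum-Distance Analysis}
\label{sec:analysis}

Let $\RE(\bm{a})$ and $\de(\bm{a})$ be the rate and minimum distance of the
joint code, and let $\decc$ be the minimum distance of the ECC. The following
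statement combines Theorems~2 and~3 of~\cite{NK16}.

\begin{theorem}
    \label{thm:dmin}
    If $\bm{a}$ has at least $P$ free wires, then
    \begin{equation*}
        \RE(\bm{a}) = \Rcac(\bm{a})+\Recc-1
        \qquad\text{and}\qquad
        \de(\bm{a}) = \decc.
    \end{equation*}
\end{theorem}

Appendix~\ref{app:dmin} proves this by showing that the differences of joint
codewords are exactly the ECC codewords.

\section{Iterative Decoding Threshold}
\label{sec:density}

\subsection{Ensembles}
\label{sec:ensembles}

We use the ensemble of~\cite{NK16}. Fix $\Recc\in(3/4,1]$. The information wires
form $N(\Recc-1/2)$ runs whose lengths are independent copies of a variable $D$
with
\begin{equation*}
    \Pp(D=1) = \frac{2\Recc-3/2}{2\Recc-1},
    \qquad
    \Pp(D=d) = \frac{2^{-d}}{2\Recc-1} \quad (d\geq2).
\end{equation*}
These runs are randomly interleaved with $|\mathcal{I}|(1-\Recc)/\Recc$ free
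parity wires, so that $N$ is now the expected number of wires. The word on
$\mathcal{I}$ is uniform over all valid words. Since $\E[D]=2\Recc/(2\Recc-1)$,
the limiting fraction of information wires in runs of length $d$ is
\begin{equation*}
    \tilde{\rho}_d = \frac{d\,\Pp(D=d)}{\E[D]} =
    \begin{cases}
        1-3/(4\Recc), & d=1,\\
        d\,2^{-d-1}/\Recc, & d\geq2.
    \end{cases}
\end{equation*}

The ECC is an IRA code with one check per parity wire. Check $j$ is joined to
parities $j-1$ and $j$ (the first check only to parity $1$), which forms the
\emph{accumulate chain}. The edges between information nodes and ECC checks are
drawn from the standard LDPC ensemble, independently of the transmitted
information word. That is, degrees are assigned to the nodes in uniformly random
order, and the sockets are matched uniformly at random. The node-perspective
degree polynomials are $L$ for information nodes and $R$ for checks, with
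$R(0)=0$ and $L'(1)/R'(1)=1/\Recc-1$. The edge-perspective polynomials are
$\lambda=L'/L'(1)$ and $\rho=R'/R'(1)$. Rounding affects $o(N)$ nodes and is
ignored. For $\Recc=1$ there are no ECC edges and $L=1$, and only the last two
equations of Theorem~\ref{thm:density} apply.

\subsection{Density Evolution Analysis}

We track the fraction of erased messages on each type of edge. The letter $x$
refers to messages from variable nodes to checks, and $y$ to the opposite
direction. The subscript $\mathsf{CAC}$ marks edges at CAC checks,
$\mathsf{ECC}$ marks edges between information nodes and ECC checks, and
$\mathsf{P}$ marks edges of the accumulate chain.

For $1\leq i\leq d$, set
\begin{equation}
    \label{eq:coeff}
    p_{d,i}^{(1)} = \frac{F(i-1)F(d-i+1)+F(i)F(d-i)}{F(d+2)},
    \qquad
    p_{d,i}^{(2)} = \frac{F(i-1)F(d-i)}{F(d+2)},
\end{equation}
and
\begin{equation*}
    p_{d,i}(x) = (1-x)p_{d,i}^{(1)}+(1-x^2)p_{d,i}^{(2)}.
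\end{equation*}
Because $F(0)=0$, for $i\in\{1,d\}$ these formulas give
$p_{d,i}^{(1)}=F(d-1)/F(d+2)$ and $p_{d,i}^{(2)}=0$. These are the end values
defined separately in~\cite{NK16}. Note also that $p_{1,1}(x)=0$.

\begin{theorem}[{\cite[Theorem~4]{NK16}}]
    \label{thm:density}
    At each fixed stage of decoding, the six erasure fractions converge in
    probability as $N\to\infty$. Their limits start at one and are updated by
    \begin{align*}
        \xecc^{+} &= \varepsilon\,\ycac^{-}\,\lambda(\yecc^{-}), \\
        \yecc^{+} &= 1-(1-\xp^{-})^2\rho(1-\xecc^{-}), \\
        \xp^{+}   &= \varepsilon\,\yp^{-}, \\
        \yp^{+}   &= 1-(1-\xp^{-})R(1-\xecc^{-}), \\
        \xcac^{+} &= \varepsilon L(\yecc^{-}), \\
        \ycac^{+} &= 1-\sum_{d=2}^{\infty}\frac{\tilde{\rho}_d}{d}
                     \sum_{i=1}^{d}p_{d,i}(\xcac^{-}),
    \end{align*}
    where $-$ marks the inputs of an update and $+$ its output.
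\end{theorem}

The proof is in Appendix~\ref{app:density}. In step~4 of the schedule, the third
and fourth equations are iterated with $\xecc$ fixed. For $\varepsilon<1$ this
iteration is a contraction, and it converges to
\begin{equation*}
    \xp = \frac{\varepsilon\bigl(1-R(1-\xecc)\bigr)}{1-\varepsilon R(1-\xecc)}.
\end{equation*}

\begin{example}
    A run of length three has the toggle words $000$, $010$, $100$, $001$, and
    $101$. In these words the middle wire has $0$, $0$, $1$, $1$, and $2$
    toggling neighbors. If inputs are erased with probability $x$, the CAC
    message to the middle wire is thus erased with probability
    $(2+2x+x^2)/5=1-p_{3,2}(x)$.
\end{example}

\appendices

\section{Proof of Theorem~\ref{thm:dmin}}
\label{app:dmin}

Each valid word on $\mathcal{I}$ extends to $2^P$ valid states, and exactly one
of them is an ECC codeword. Hence $N\RE(\bm{a})=N\Rcac(\bm{a})-P$, which is the
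rate formula.

Any two joint codewords differ by an ECC codeword. Conversely, let $\bm{c}$ be
an ECC codeword. Write its restriction to $\mathcal{I}$ as
$\bm{c}(\mathcal{I})=\bm{u}\oplus\bm{v}$, with $\bm{u}$ supported on
odd-numbered wires and $\bm{v}$ on even-numbered wires. Neither vector has ones
on two adjacent wires, so $\bm{a}(\mathcal{I})\oplus\bm{u}$ and
$\bm{a}(\mathcal{I})\oplus\bm{v}$ are valid. Their encodings differ by the ECC
codeword with information part $\bm{u}\oplus\bm{v}$, which is $\bm{c}$. Hence
$\de(\bm{a})=\decc$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:density}}
\label{app:density}

As usual, it suffices to compute erasure probabilities on the random tree that
describes the factor graph locally (see Appendix~\ref{app:tree}). Label each
variable node by whether the channel erases it, and label each CAC check by the
toggle word of its run. The valid words on $\mathcal{I}$ form a product set over
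the runs, and the ECC, being systematic, does not restrict them. So, given the
graph, the labels are independent and each toggle word is uniform among the
sparse words of its length.

Since unerased messages are correct, rule~\eqref{eq:rule} says:
\begin{quote}
    \emph{The message from a CAC check to a wire is erased if and only if the
    messages from all toggling neighbors of that wire are erased.}
\end{quote}
Thus, at every type of node, whether an output is erased depends only on the
node's label and on which of its other inputs are erased. By induction over the
updates, it depends only on the labeled subtree behind the message. The erasures
of the inputs are therefore independent of one another and of the node's own
label and degree.

It follows that, if $M$ inputs each have some property with probability $z$,
then all of them have it with probability $\E[z^M]$. A variable node sends $?$
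when its channel value and all its other inputs are erased, which gives the
equations for $\xecc$, $\xp$, and $\xcac$. An ECC check sends a value when all
its other inputs are unerased, which gives those for $\yecc$ and $\yp$.

For a CAC check of degree $d$, let $K\in\{0,1,2\}$ be the number of toggling
neighbors of the wire in position $i$, and put $x=\xcac^{-}$. The message to
this wire is unerased with probability
\begin{equation}
    \label{eq:pgf}
    1-\E\bigl[x^K\bigr] = (1-x)\Pp(K=1)+(1-x^2)\Pp(K=2).
\end{equation}
If $K\geq1$, then $t_i=0$. The sparse words with $t_i=0$ are exactly the words
$\bm{u}\,0\,\bm{v}$ with $\bm{u}$ and $\bm{v}$ sparse, of lengths $i-1$ and
$d-i$, possibly empty. By~\eqref{eq:count}, there are $F(i-1)$ choices of
$\bm{u}$ that end in a one and $F(i)$ that do not, and there are $F(d-i)$
choices of $\bm{v}$ that begin with a one and $F(d-i+1)$ that do not. Dividing
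by the total $F(d+2)$ gives $\Pp(K=1)=p_{d,i}^{(1)}$ and
$\Pp(K=2)=p_{d,i}^{(2)}$, as defined in~\eqref{eq:coeff}. So \eqref{eq:pgf}
equals $p_{d,i}(x)$. Averaging over $(d,i)$, which has probability
$\tilde{\rho}_d/d$, gives the equation for $\ycac$.\hfill\IEEEQED

\section{The Tree Approximation}
\label{app:tree}

For completeness, we adapt the standard argument of~\cite{LMS98,RU01} to the
present ensemble. The limiting tree is grown from an edge by the following
rules, with all choices independent.
\begin{itemize}
    \item An information node entered from an ECC check has one CAC edge, and
        its number of further ECC edges has generating function $\lambda$. If it
        is entered from its CAC check, its number of ECC edges has generating
        function $L$.
    \item An ECC check entered from an information node has two parity edges,
        and its number of further information edges has generating function
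        $\rho$. If it is entered from a parity node, it has one further parity
        edge, and its number of information edges has generating function $R$.
    \item A parity node has one further edge.
    \item A CAC check has degree $d$ and is entered at position $i$ with
        probability $\tilde{\rho}_d/d$.
\end{itemize}

Fix a radius $k$, and pick an edge of a given type uniformly in the finite
graph. Reveal its radius-$k$ neighborhood one edge at a time. Reveal a whole run
as soon as one of its wires is reached, and give up if the number of revealed
nodes would exceed a constant $S$.

Every random step draws a socket or a degree uniformly from a pool of size
$\Theta(N)$, from which boundedly many elements have been removed. By the law of
large numbers for the run lengths, the composition of each pool converges to the
corresponding law above. With probability $1-o(1)$, a newly drawn socket belongs
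neither to a revealed run nor to a check within distance $2k$, along the chain,
of a revealed check or of an end of the chain. The exploration can therefore be
coupled to that of the tree with failure probability $o(1)$.

The radius-$k$ part of the tree is almost surely finite, so the probability of
giving up vanishes when we let $N\to\infty$ and then $S\to\infty$. The labels
have the same conditional law in both models. Hence the labeled neighborhood
converges in total variation to that of the tree. The same exploration, started
at two independently chosen edges, yields two independent trees in the limit.
After any fixed number of updates, each erasure fraction thus has mean
converging to its value on the tree and variance converging to zero.

It remains to allow for step~4, which has no fixed number of updates. Suppose
that $\varepsilon<1$. A parity node not erased by the channel sends its value
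regardless of its other input. The settled messages at a point of the chain
therefore involve the chain only as far as the nearest such node on each side.
In the tree this stretch is almost surely finite. So, after a fixed number of
iterations, the erasure of a message is determined by the radius-$k$
neighborhood with probability tending to one as $k\to\infty$, and the preceding
argument applies. If $\varepsilon=1$, all messages stay erased and all six
equations read $1=1$.\hfill\IEEEQED

\end{document}
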